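\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\renewcommand\labelenumi{\textup{(\alph{enumi})}}

\newcommand\HH{\mathbb H}
\newcommand\FF{\mathbb F}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\De{\Delta}
\newcommand\La{\Lambda}
\newcommand\eps{\epsilon}
\newcommand\oo{\infty}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\Real{Re}

\title{The critical surface of the 1-2 model via a norm bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

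\begin{abstract}
The 1-2 model is a random set of edges of the hexagonal lattice that meets
every vertex once or twice, with a law depending on three parameters $a$, $b$,
$c$. Grimmett and Li showed that, for $a\ge b,c>0$, its two-edge correlation
function undergoes a phase transition at $\sqrt a=\sqrt b+\sqrt c$. A short
proof of their theorem is presented. On each side of this surface, the model is
transformed into a polygon model whose Kasteleyn matrix is the sum of an
orthogonal matrix and a strict contraction. No Toeplitz determinants are
needed, and long-range order is obtained at every supercritical point and in
every direction.
\end{abstract}

\maketitle

\section{Introduction and background}\label{sec:intro}

The 1-2 model arose in the work of Schwartz and Bruck \cite{SB} on constrained
codes, and its clusters and infinite-volume measures were studied by Li
\cite{Li}. Grimmett and Li \cite[Thm 3.1]{GL} located its critical surface, by
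showing that the two-edge correlation decays exponentially on one side and
displays long-range order on the other. See \cite{GLrev} for a review.

The only earlier proof known to us is that of \cite{GL}. Its supercritical part
expresses the squared correlation as a block Toeplitz determinant, applies
Widom's theorem, supplements that theorem with a rate of convergence, and
appeals to analyticity to show that the limit is non-zero for almost every
parameter value. Its subcritical part rests either on the Kac--Ward estimates of
Lis \cite{Lis}, or on further Toeplitz analysis. The existence of the
infinite-volume limit is deduced from convergence theorems for dimers.

The purpose of this paper is to give a simpler proof. We use a polygon model on
the hexagonal lattice with vertex weights $m=(m_a,m_b,m_c)$. Its Kasteleyn
matrix has the form $J+M$, where $J$ is orthogonal and $M$ is a direct sum of
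antisymmetric $3\times3$ blocks, each of norm $\|m\|_2$. The 1-2 model may be
transformed into this model in two ways, with
\begin{equation}\label{eq:two}
\|m\|_2^2=1-\frac{2\De}{(a+b+c)^2}
\qquad\text{and}\qquad
\|m\|_2^2=1+\frac{\De}{a^2+b^2+c^2}
\end{equation}
respectively, where
\begin{equation}\label{eq:Delta}
\De=2(ab+bc+ca)-a^2-b^2-c^2 .
\end{equation}
The critical surface is $\De=0$. Off this surface, one of the two norms is less
than $1$, and the theorem follows from the power series for $(1-t)^{-1}$ and
$\log(1-t)$.

The idea of reaching the critical point by bounding an operator norm is due to
Kager, Lis, and Meester \cite{KLM}, and was developed by Lis \cite{Lis}. Our
Section \ref{sec:sub} is a version of their high-temperature argument, and Lemma
\ref{lem:Q} is a version of the loop expansion of \cite[Sect.\ 1.2]{KLM} (see
also \cite{Hel}). The first polygon representation, its dimer model, and the
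auxiliary spins of Section \ref{ssec:second} are taken from \cite{GL,GLpoly};
they are derived afresh below. The step that we believe to be new is the second
representation, obtained by applying the classical star--triangle transformation
\cite[Chap.\ 6]{Bax} to these spins. It yields an Ising model that is not
ferromagnetic, but whose domain walls satisfy the norm bound throughout the
supercritical phase. The only result on dimers that we quote is the
four-Pfaffian formula for toroidal graphs, Theorem \ref{thm:four}.

The model is defined in Section \ref{sec:model}, and the theorem is stated in
Section \ref{sec:main}. The polygon and dimer representations occupy Sections
\ref{sec:poly} and \ref{sec:dimer}. Infinite-volume limits are the subject of
Section \ref{sec:limit}, and the subcritical and supercritical phases are
treated in Sections \ref{sec:sub} and \ref{sec:super}.

\section{The 1-2 model}\label{sec:model}

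Let $\HH$ be the regular hexagonal lattice with edges of unit length, and let
$\EE$ be its edge-set. Horizontal, NW, and NE edges have \emph{type} $a$, $b$,
and $c$, respectively. A quantity indexed by types may be indexed also by edges,
via their types. The vertices are coloured alternately black and white. Let
$\tau_1$, $\tau_2$ be the translations that take the $a$-neighbour of a black
vertex to its $b$-neighbour and its $c$-neighbour, respectively, and write
$\tau^y=\tau_1^{y_1}\tau_2^{y_2}$ for $y\in\ZZ^2$.

Let $\HH_n=(V_n,E_n)$ be the quotient of $\HH$ by $\tau_1^n$ and $\tau_2^n$. We
view it as a rhombus of $\HH$, centred near the origin, whose opposite sides are
glued along two \emph{seams} that avoid the vertices. It is always assumed that
$n$ is large enough for any fixed finite part of $\HH$ under discussion to lie
well inside the rhombus.

Let $a,b,c>0$. For $\si\in\{-1,1\}^{E_n}$, write $\si_{v,s}$ for the state of
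the edge of type $s$ at the vertex $v$. The weight $w_v(\si)$ is $0$ if the
three states at $v$ agree. It is $a$, $b$, or $c$ if the state that differs from
the other two is $\si_{v,a}$, $\si_{v,b}$, or $\si_{v,c}$, respectively. The
\emph{1-2 model} is the probability measure proportional to $\prod_v w_v(\si)$,
and its expectation is written $\langle\cdot\rangle_n$. The Euclidean distance
between the midpoints of $e,f\in\EE$ is denoted $|e-f|$.

\section{Main result}\label{sec:main}

By Heron's formula, the quantity $\De$ of \eqref{eq:Delta} is strictly positive
if and only if $|\sqrt a-\sqrt b|<\sqrt c<\sqrt a+\sqrt b$. It is strictly
negative if and only if one of $\sqrt a$, $\sqrt b$, $\sqrt c$ exceeds the sum
of the other two.

\begin{theorem}\label{thm:main}
Let $a,b,c>0$.
\begin{enumerate}
\item For all $e,f\in\EE$, the limit
$\langle\si_e\si_f\rangle=\lim_{n\to\oo}\langle\si_e\si_f\rangle_n$ exists.
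\item \emph{Subcritical case.} If $\De>0$, there exists $\alpha>0$ such that
\[
|\langle\si_e\si_f\rangle|\le e^{-\alpha|e-f|},\qquad e,f\in\EE.
\]
\item \emph{Supercritical case.} If $\De<0$, there exist $\alpha>0$ and non-zero
reals $\xi_a$, $\xi_b$, $\xi_c$ such that, uniformly in $e,f\in\EE$,
\[
\langle\si_e\si_f\rangle=\xi_e\xi_f+O(e^{-\alpha|e-f|}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Parts {\rm(a)} and {\rm(b)} are those of \cite[Thm 3.1]{GL}. Part {\rm(c)} of
that theorem asserts, for almost every supercritical $c$, and for NW edges lying
on a common path of horizontal and NW edges, that $\langle\si_e\si_f\rangle^2$
converges exponentially fast to a non-zero limit. This is contained in {\rm(c)}
above, the limit being $\xi_b^4$. The periodic models of \cite[Sect.\ 10]{GL}
are not considered here.
\end{remark}

The case $e=f$ is trivial, and we assume henceforth that $e\ne f$.

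\section{Polygon representations of the 1-2 model}\label{sec:poly}

\subsection{The polygon model}\label{ssec:poly}

Let $m=(m_a,m_b,m_c)\in\RR^3$ and $\rho=\|m\|_2$. Each edge of $\HH_n$ consists
of two \emph{half-edges}. A set $\om$ of half-edges is \emph{even} if it
contains either none or two of the half-edges at each vertex. A vertex has
weight $1$ in the first case. In the second, it has weight $m_s$, where $s$ is
the type of the missing half-edge. Let $W(\om)$ be the product of the vertex
weights.

Let $\Pi_n$ be the family of even sets made up of whole edges. Its members are
the disjoint unions of cycles. Let $\Pi_n(e,f)$ be the family of even sets that
contain exactly one half of each of $e$ and $f$, and both halves or neither of
every other edge. The sums of $W$ over these families are written $Z_n$ and
$Z_n(e,f)$.

Let $\om\in\Pi_n$, and let $N_s$ be the number of white vertices that are
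assigned the weight $m_s$. The numbers of edges of $\om$ of the three types are
$N_b+N_c$, $N_c+N_a$, $N_a+N_b$, and these determine the $N_s$. The same holds
for the black vertices, so the black and white counts agree, and
\begin{equation}\label{eq:pos}
W(\om)=m_a^{2N_a}m_b^{2N_b}m_c^{2N_c}\ge0,\qquad\om\in\Pi_n.
\end{equation}
Thus $\pi_n=W/Z_n$ is a translation-invariant probability measure on $\Pi_n$. We
write $h(\om)\in\ZZ_2^2$ for the homology class of $\om$, that is, for the
parities of its numbers of crossings of the two seams.

\subsection{The first representation}

With $S=a+b+c$, let
\[
A=\frac{a-b-c}{S},\qquad B=\frac{b-c-a}{S},\qquad C=\frac{c-a-b}{S}.
\]
Since $1+A+B+C=0$ and $1+A-B-C=4a/S$, and similarly for $b$ and $c$,
\begin{equation}\label{eq:w}
\frac4S\,w_v(\si)=1+A\si_{v,b}\si_{v,c}+B\si_{v,c}\si_{v,a}+C\si_{v,a}\si_{v,b}.
\end{equation}
The terms in the expansion of the product of \eqref{eq:w} over $v$ are indexed
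by the even sets. On summing over $\si$, with and without the factor
$\si_e\si_f$, we obtain
\begin{equation}\label{eq:first}
\langle\si_e\si_f\rangle_n=\frac{Z_n(e,f)}{Z_n},\qquad\text{where } m=(A,B,C).
\end{equation}
Here $\rho^2=1-2\De/S^2$, as in \eqref{eq:two}. If $\De\le0$, one of $a$, $b$,
$c$ strictly exceeds the sum of the other two, whence
\begin{equation}\label{eq:ABC}
ABC>0\qquad\text{if }\De\le0.
\end{equation}

\subsection{The second representation}\label{ssec:second}

Place a spin $\chi_u=\pm1$ at each black vertex $u$. For a white vertex $v$,
write $\chi_{v,s}$ for the spin of its $s$-neighbour, and let
\[
R_v=\begin{cases}
a^2+b^2+c^2&\text{if }\chi_{v,a}=\chi_{v,b}=\chi_{v,c},\\
2bc&\text{if }\chi_{v,a}\ne\chi_{v,b}=\chi_{v,c},\\
2ca&\text{if }\chi_{v,b}\ne\chi_{v,c}=\chi_{v,a},\\
2ab&\text{if }\chi_{v,c}\ne\chi_{v,a}=\chi_{v,b}.
\end{cases}
\]
Let $[\,\cdot\,]_n$ denote expectation under the probability measure
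proportional to $\prod_vR_v$.

\begin{proposition}\label{prop:second}
Let $\De<0$. There exist non-zero reals $\lambda_a$, $\lambda_b$, $\lambda_c$
and an odd function $\phi:\{-1,1\}^3\to\RR$, not depending on $n$, with the
following properties. Let $e=\langle u,v\rangle$ and $f=\langle u',v'\rangle$,
where $u$, $u'$ are black, and write
$\phi_v=\phi(\chi_{v,a},\chi_{v,b},\chi_{v,c})$. Then
\begin{equation}\label{eq:second}
\langle\si_e\si_f\rangle_n
=\lambda_e\lambda_f\bigl[(\chi_u+\phi_v)(\chi_{u'}+\phi_{v'})\bigr]_n,
\end{equation}
with $\phi_v\phi_{v'}$ replaced by $1$ if $v=v'$. Moreover,
$[\chi_{u'}\phi_v]_n\ge0$.
\end{proposition}

\begin{proof}
By \eqref{eq:ABC}, the numbers
$(\eps_a,\eps_b,\eps_c)=\sqrt{ABC}\,(1/A,1/B,1/C)$ are real. They satisfy
$\eps_b\eps_c=A$, $\eps_c\eps_a=B$, $\eps_a\eps_b=C$, so that the right side of
\eqref{eq:w} equals
\[
\tfrac12\sum_{\chi_v=\pm1}\,\prod_s(1+\eps_s\chi_v\si_{v,s}).
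\]
This introduces a spin at every vertex, of either colour. We sum next over
$\si$. An edge $g=\langle p,q\rangle$ contributes $2(1+\eps_g^2\chi_p\chi_q)$.
In the presence of a factor $\si_g$, it contributes instead
\[
2\eps_g(\chi_p+\chi_q)
=\lambda_g(\chi_p+\chi_q)\cdot2(1+\eps_g^2\chi_p\chi_q),
\qquad\text{where }\lambda_g=\frac{\eps_g}{1+\eps_g^2}.
\]
Hence $\langle\si_e\si_f\rangle_n$ is $\lambda_e\lambda_f$ times the average of
$(\chi_u+\chi_v)(\chi_{u'}+\chi_{v'})$ with respect to the signed weights
$\prod_{g=\langle p,q\rangle}(1+\eps_g^2\chi_p\chi_q)$. The average of
$\chi_{u'}\chi_v$ is non-negative, since the expansion of this product has
non-negative coefficients.

Finally, we sum over the white spins. A white vertex $v$ contributes
\begin{align*}
\sum_{\chi_v=\pm1}\prod_s(1+\eps_s^2\chi_v\chi_{v,s})
&=2\bigl(1+A^2\chi_{v,b}\chi_{v,c}+B^2\chi_{v,c}\chi_{v,a}
+C^2\chi_{v,a}\chi_{v,b}\bigr)\\
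&=8R_v/S^2,
\end{align*}
because $S^2(1+A^2+B^2+C^2)=4(a^2+b^2+c^2)$ and $S^2(1+A^2-B^2-C^2)=8bc$. In the
presence of a factor $\chi_v$, the sum is an odd function of the three
neighbouring spins, and we define $\phi_v$ to be its ratio to $8R_v/S^2$.
\end{proof}

The black vertices form a triangular lattice. Its dual $\HH^*$ is a hexagonal
lattice having the same white vertices as $\HH$, and the spins $\chi_u$ sit in
the faces of $\HH^*$. Let $\om$ be the set of edges of $\HH^*_n$ that separate
unequal spins. The map $\chi\mapsto\om$ is two-to-one onto the polygon
configurations with $h(\om)=0$. When $\chi_{v,s}$ differs from the other two
spins around $v$, the edges of $\om$ at $v$ are the two not of type $s$. By
\eqref{eq:pos}, the law of $\om$ is therefore $\pi_n(\,\cdot\mid h=0)$, with
\begin{equation}\label{eq:m2}
(m_a^2,m_b^2,m_c^2)=\frac{(2bc,\,2ca,\,2ab)}{a^2+b^2+c^2}.
\end{equation}
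Here $\rho^2=1+\De/(a^2+b^2+c^2)$, as in \eqref{eq:two}.

\begin{remark}
The measure $[\,\cdot\,]_n$ is an Ising model on the triangular lattice. If
$\De<0$ and $a\ge b,c$, the coupling between $\chi_{v,b}$ and $\chi_{v,c}$ is
$\frac14\log\bigl((a^2+b^2+c^2)/(2a^2)\bigr)$, which is negative. The standard
theory of ferromagnets is thus not available.
\end{remark}

\section{Dimer representation of the polygon model}\label{sec:dimer}

\subsection{The norm bound}

The vertices of the Fisher graph $\FF_n$ (see \cite{Fis}) are the half-edges of
$\HH_n$. The two halves of an edge are joined by a \emph{long} edge of weight
$1$. Two half-edges at the same vertex are joined by a \emph{short} edge of
weight $m_s$, where $s$ is the type of the third half-edge there. To a matching,
we associate the set of half-edges covered by its short edges. This is a
weight-preserving bijection from the perfect matchings of $\FF_n$ to $\Pi_n$. It
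is likewise a bijection from the perfect matchings of the four graphs
$\FF_n\setminus\{i,j\}$, with $i$ a half of $e$ and $j$ a half of $f$, to
$\Pi_n(e,f)$.

An orientation of $\FF_n$ gives an antisymmetric weighted adjacency matrix
$K=J+M$, where $J$ and $M$ record the long and the short edges, respectively.
Let $\La=-J^{-1}M$, so that $K=J(I-\La)$. The entry $\La(i,j)$ vanishes unless
$j$ is one of the two half-edges that may follow on crossing the edge of $i$,
starting from the end $i$. Thus the entries of $\La^r$ are sums over walks of
length $r$.

\begin{lemma}\label{lem:norm}
For every orientation, $\La$ has operator norm $\rho$. If $\rho<1$, then
\begin{equation}\label{eq:series}
K^{-1}=\sum_{r\ge0}\La^rJ^{-1},\qquad
\frac{\Pf K}{\Pf J}=\exp\biggl(-\sum_{r\ge1}\frac{\tr\La^r}{2r}\biggr).
\end{equation}
If $\rho=1$, then $\Pf K/\Pf J\ge0$.
\end{lemma}

\begin{proof}
The matrix $J$ is a signed permutation matrix. The matrix $M$ is block diagonal,
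and each $3\times3$ block acts as the vector product with one of the vectors
$(\pm m_a,\pm m_b,\pm m_c)$. Hence $\|\La\|=\|M\|=\rho$. The function
$t\mapsto\Pf(J+tM)/\Pf J$ is a continuous square root of $\det(I-t\La)$, and
equals $1$ at $t=0$. This gives the second formula of \eqref{eq:series}, and the
last claim follows on letting $t\uparrow1$.
\end{proof}

The identity $\|\La\|=\rho$ holds also on the infinite lattice, for the same
reason.

\subsection{The four Pfaffians}

In the \emph{standard orientation}, long edges point from black to white, and
each triangle of short edges is oriented in the cyclic order $a$, $b$, $c$. This
order has the same rotational sense at every vertex. For
$x\in\{-1,1\}^{E_n}$, let $J_x$ be obtained from the standard $J$ by reversing
the long edges with $x_g=-1$, and write $x^\om=\prod_{g\in\om}x_g$. Let
$\kappa(\om)=1$ if $h(\om)=0$, and $\kappa(\om)=-1$ otherwise. The next lemma is
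a case of Kasteleyn's sign rule \cite{Kas}.

\begin{lemma}\label{lem:sign}
We have that
\[
\frac{\Pf(J_x+M)}{\Pf J_x}=\sum_{\om\in\Pi_n}\kappa(\om)\,x^\om\,W(\om).
\]
This holds also when the vector $m$ is allowed to vary from vertex to vertex.
\end{lemma}

\begin{proof}
The matching of $\om$ differs from that of $\varnothing$ by one alternating
cycle for each cycle of $\om$. In the Pfaffian, an alternating cycle changes the
sign by $-(-1)^k$, where $k$ is the number of its edges traversed against their
orientations. The reversals account for the factor $x^\om$, so we may take
$x\equiv1$.

Consider a cycle of $\om$ with $l$ left turns and $r$ right turns. Half of its
$l+r$ long edges are traversed backwards. The short edges traversed backwards
are those at the turns of one kind, and $l\equiv r$ modulo $2$. Its sign is
therefore $-(-1)^{(l-r)/2}$. A simple closed curve on a flat torus has total
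turning $\pm2\pi$ if it is contractible, and $0$ otherwise. Thus $l-r=\pm6$ and
the sign is $+1$ in the first case, while $l=r$ and the sign is $-1$ in the
second. Disjoint non-contractible cycles have the same non-zero class in
$\ZZ_2^2$, so their number is odd if and only if $h(\om)\ne0$.
\end{proof}

For $\theta\in\{0,1\}^2$, let $K_\theta=J_\theta+M$ be obtained from the
standard orientation by reversing the long edges across the $k$th seam whenever
$\theta_k=1$. For $V:\Pi_n\to\RR$, let
\[
\nu_\theta(V)=\sum_{\om\in\Pi_n}\kappa(\om)(-1)^{\theta\cdot h(\om)}V(\om).
\]
By Lemma \ref{lem:sign}, $\nu_\theta(W)=\Pf K_\theta/\Pf J_\theta$. By Lemma
\ref{lem:norm} and \eqref{eq:pos},
\begin{equation}\label{eq:nupos}
0<\nu_\theta(W)\le Z_n\qquad\text{if $\rho\le1$ and $K_\theta$ is invertible}.
\end{equation}
Writing $V^0$ and $V^1$ for the sums of $V$ over $\{h=0\}$ and $\{h\ne0\}$, we
have
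\begin{equation}\label{eq:sectors}
\nu_0(V)=V^0-V^1,\qquad\sum_{\theta\ne0}\nu_\theta(V)=3V^0+V^1.
\end{equation}

\section{Infinite-volume limits}\label{sec:limit}

We prove Theorem \ref{thm:main}(a) for $\De\ge0$, using the first
representation, for which $\rho\le1$. The case $\De<0$ is included in Section
\ref{sec:super}.

\subsection{Local modifications}

A function on $\Pi_n$ is a \emph{local modification} of $W$ if it is obtained by
replacing the weights at a fixed finite set of vertices by arbitrary fixed
functions of the local configurations there. Let $\gamma$ be a fixed
self-avoiding path of half-edges joining the midpoints of $e$ and $f$. The map
$\om\mapsto\om\triangle\gamma$ is a bijection from $\Pi_n$ to $\Pi_n(e,f)$, so
that, by \eqref{eq:first},
\begin{equation}\label{eq:local}
\langle\si_e\si_f\rangle_n=\frac1{Z_n}\sum_{\om\in\Pi_n}V_\gamma(\om),
\qquad\text{where }V_\gamma(\om)=W(\om\triangle\gamma).
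\end{equation}
Note that $V_\gamma$ is a local modification.

By multilinearity, every local modification is a fixed linear combination of
local modifications $V$ in which the empty local configuration keeps the weight
$1$. Such a $V$ corresponds to replacing $M$ by $M+N$, where $N$ is a fixed
antisymmetric matrix of finite support. If $K_\theta$ is invertible, Lemma
\ref{lem:sign} gives
\begin{equation}\label{eq:minor}
\frac{\nu_\theta(V)}{\nu_\theta(W)}=\frac{\Pf(K_\theta+N)}{\Pf K_\theta}
=\sum_{|T|\text{ even}}\Pf(N_T)\,\Pf\bigl((-K_\theta^{-1})_T\bigr),
\end{equation}
where $N_T$ is the principal submatrix indexed by $T$. The last equality is the
expansion of the Pfaffian of a sum, combined with Jacobi's identity for
complementary Pfaffian minors; see \cite[App.\ A]{CSS}. The right side of
\eqref{eq:minor} is a fixed polynomial in finitely many entries of
$K_\theta^{-1}$.

\subsection{The case $\De>0$}

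Here $\rho<1$. For given half-edges $i$, $j$, the $r$th term in the series
\eqref{eq:series} for $K_\theta^{-1}(i,j)$ is bounded by $\rho^r$. It does not
depend on $n$ or $\theta$ once $n$ is large, since the walks concerned do not
reach the seams. By \eqref{eq:minor}, the four ratios
$\nu_\theta(V_\gamma)/\nu_\theta(W)$ converge to a common limit. By
\eqref{eq:sectors} and \eqref{eq:local},
\[
\langle\si_e\si_f\rangle_n
=\sum_\theta\frac{\pm\nu_\theta(W)}{2Z_n}\cdot
\frac{\nu_\theta(V_\gamma)}{\nu_\theta(W)},
\]
where the sign is negative for $\theta=0$ only. The coefficients sum to $1$ by
\eqref{eq:sectors}, and are bounded by \eqref{eq:nupos}. Hence
$\langle\si_e\si_f\rangle_n$ converges.

\subsection{The case $\De=0$}

Here $\rho=1$, and the $m_s$ are non-zero by \eqref{eq:ABC}. Thus $V_\gamma/W$
is a \emph{local function}, meaning that it depends on a fixed finite set of
edges. By \eqref{eq:local}, it suffices to prove that $\pi_n(F)$ converges for
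every local function $F$. The matrix $K_0$ is now singular, and we shall work
with the other three. The passage from sums to integrals below is standard; see
\cite{CKP,BdT}.

\begin{lemma}\label{lem:green}
Let $\rho=1$ and $m_am_bm_c\ne0$. For $\theta\ne0$, the matrix $K_\theta$ is
invertible, and $K_\theta^{-1}(i,j)$ converges as $n\to\oo$ to a limit $G(i,j)$
not depending on $\theta$. The kernel $G$ is translation-invariant, and
$G(i,j)\to0$ as the distance between $i$ and $j$ tends to infinity.
\end{lemma}

\begin{proof}
Take as fundamental cell a black vertex and its $a$-neighbour. The Fourier
transform block-diagonalizes $K_\theta$, with blocks
\[
\widehat K(z)=\begin{pmatrix}M_0&D\\-\overline D&M_0\end{pmatrix},\qquad
M_0=\begin{pmatrix}0&m_c&-m_b\\-m_c&0&m_a\\m_b&-m_a&0\end{pmatrix},
\]
where $D=\mathrm{diag}(z_a,z_b,z_c)$, $z_a=1$, and $z=(z_b,z_c)$ ranges over the
solutions of $z_b^n=(-1)^{\theta_1}$, $z_c^n=(-1)^{\theta_2}$.

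Let $|z_b|=|z_c|=1$, and let $u_s=m_s^2$, so that $u_a+u_b+u_c=1$. We have
$\det\widehat K=\det(I+Y)$ with $Y=DM_0\overline DM_0$. Since $\det M_0=0$ and
$\adj M_0=mm^{\mathsf T}$,
\begin{align*}
\det\widehat K(z)=1+\tr Y+\tr\adj Y
&=1-2\sum u_a\Real(z_b\overline z_c)+\Bigl|\sum u_az_a\Bigr|^2\\
&=\sum(u_a-u_bu_c)\,|z_b-z_c|^2,
\end{align*}
where the sums are over cyclic permutations of $a$, $b$, $c$. With $p=z_b-1$ and
$q=z_c-1$, this equals
\[
(1-u_b)^2|p|^2+(1-u_c)^2|q|^2-2(u_a-u_bu_c)\Real(p\overline q).
\]
This form is positive definite, because
$|u_a-u_bu_c|<u_a+u_bu_c=(1-u_b)(1-u_c)$. The determinant is therefore at least
a positive multiple of $d(z)^2$, where $d(z)$ is the distance from $z$ to
$(1,1)$. The matrix $\widehat K(1,1)$ is antisymmetric and singular, and so has
rank at most $4$. Its adjugate vanishes, whence $\adj\widehat K(z)=O(d(z))$ and
\[
\widehat K(z)^{-1}=O\bigl(1/d(z)\bigr).
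\]
In particular, $\widehat K^{-1}$ is integrable on the unit torus.

For $\theta\ne0$, the $n^2$ values of $z$ form a grid whose distance from
$(1,1)$ is of order $1/n$. Thus $K_\theta$ is invertible and, for $i$, $j$ in
the fundamental cell,
\[
K_\theta^{-1}(\tau^yi,\tau^{y'}j)
=\frac1{n^2}\sum_z z^{y-y'}\widehat K(z)^{-1}(i,j).
\]
The points with $d(z)\le\delta$ contribute $O(\delta)$, uniformly in $n$. These
Riemann sums therefore converge to the Fourier coefficients of
$\widehat K^{-1}$, which tend to $0$ by the Riemann--Lebesgue lemma.
\end{proof}

If $F$ is local, then $FW$ is a linear combination of local modifications. By
\eqref{eq:minor} and Lemma \ref{lem:green}, the limit
\[
L(F)=\lim_{n\to\oo}\frac{\nu_\theta(FW)}{\nu_\theta(W)},\qquad\theta\ne0,
\]
exists, does not depend on $\theta$, and is linear and translation-invariant.
Furthermore,
\begin{equation}\label{eq:mix}
L\bigl(F\cdot(F'\circ\tau^y)\bigr)\to L(F)L(F')\qquad\text{as }|y|\to\oo.
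\end{equation}
To see this, we may assume by bilinearity that $FW$ and $F'W$ are of the kind
appearing in \eqref{eq:minor}. For large $|y|$, the matrix $N$ for the product
is the direct sum of those for the two factors. The entries of $G$ between the
two supports tend to $0$, so that each term of \eqref{eq:minor} factorizes in
the limit.

Let $\pi_n'$ be the probability measure proportional to $3W$ on $\{h=0\}$ and to
$W$ elsewhere. Evidently, $\pi_n\le3\pi_n'$. By \eqref{eq:nupos} and
\eqref{eq:sectors}, $\pi_n'(F)$ is a convex combination of the three ratios
defining $L(F)$, and so $\pi_n'(F)\to L(F)$ for every local $F$.

On subtracting a constant from $F$, we may suppose that $L(F)=0$. Let $F_k$ be
the average of the translates $F\circ\tau^y$ over $y\in\{1,\dots,k\}^2$. Since
$\pi_n$ is translation-invariant,
\[
\pi_n(F)^2=\pi_n(F_k)^2\le\pi_n(F_k^2)\le3\pi_n'(F_k^2)\to3L(F_k^2)
\qquad\text{as }n\to\oo.
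\]
By \eqref{eq:mix}, $L(F_k^2)\to0$ as $k\to\oo$. Hence $\pi_n(F)\to0$, as
required.

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:sub}

We use the following classical result, which originates in \cite{Kas}. Proofs
for general graphs may be found in \cite{GaL,Tes,CR}. Being a polynomial
identity, it holds for weights of either sign.

\begin{theorem}\label{thm:four}
Let $\Gamma$ be a finite edge-weighted graph embedded in the torus, with an even
number of vertices. There are four orientations of $\Gamma$ such that the total
weight of its perfect matchings is $\frac12\sum_{k=1}^4\pm\Pf K^{(k)}$, for
suitable signs, where the $K^{(k)}$ are the corresponding antisymmetric weighted
adjacency matrices.
\end{theorem}

Since Lemma \ref{lem:norm} holds for every orientation, we shall not need to
identify either the orientations or the signs.

Let $\De>0$ and $m=(A,B,C)$, so that $0<\rho<1$. Let $i$ be a half of $e$, and
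$j$ a half of $f$. Take any orientation of $\FF_n\setminus\{i,j\}$, extend it
arbitrarily to $\FF_n$, and let $K$ be the resulting matrix. By Jacobi's
identity, the Pfaffian of $K$ with $i$ and $j$ deleted is
$\pm K^{-1}(i,j)\Pf K$. By \eqref{eq:pos}, $|\Pf K|\le Z_n$. The midpoints of
adjacent edges are less than unit distance apart, so the terms with $r<|e-f|$ in
the series \eqref{eq:series} for $K^{-1}(i,j)$ vanish. Therefore,
\[
|K^{-1}(i,j)\Pf K|\le Z_n\,\frac{\rho^{|e-f|}}{1-\rho}.
\]
We apply Theorem \ref{thm:four} to each of the four graphs
$\FF_n\setminus\{i,j\}$, and deduce from \eqref{eq:first} that
\begin{equation}\label{eq:decay}
|\langle\si_e\si_f\rangle_n|\le\frac{8\rho^{|e-f|}}{1-\rho}.
\end{equation}

It remains to remove the prefactor. Choose a hexagon that contains $e$ but not
$f$, and condition on the states of all edges other than its six sides. The two
alternating configurations of these sides are always allowed, and they give
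opposite values to $\si_e$. Each has conditional probability at least
$\delta=2^{-6}(\min\{a,b,c\}/\max\{a,b,c\})^6$. Hence
\begin{equation}\label{eq:short}
|\langle\si_e\si_f\rangle_n|\le1-2\delta\le e^{-2\delta}.
\end{equation}
Choose $d_0>0$ with $8\rho^{d_0/2}\le1-\rho$, and let $n\to\oo$. Using
\eqref{eq:decay} when $|e-f|\ge d_0$, and \eqref{eq:short} otherwise, we obtain
part (b) with $\alpha=\min\{-\frac12\log\rho,\,2\delta/d_0\}$.

\section{Proof of Theorem \ref{thm:main}(c)}\label{sec:super}

Let $\De<0$. We apply Section \ref{sec:dimer} to the lattice $\HH^*$, with $m$
given by \eqref{eq:m2}, so that $0<\rho<1$. For a finite set $X$ of faces of
$\HH^*$, write $\chi_X=\prod_{u\in X}\chi_u$. Faces are identified with their
centres.

\begin{lemma}\label{lem:Q}
There is a translation-invariant, strictly positive function $Q$ on the finite
sets of faces such that the following hold.
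\begin{enumerate}
\item If $X$ and $X'$ are distance $d>0$ apart, then
$Q(X\cup X')=Q(X)Q(X')+O(\rho^{d/2})$, with a constant depending only on $\rho$,
$|X|$, and $|X'|$.
\item If $|X|$ is even, then $[\chi_X]_n\to Q(X)$ as $n\to\oo$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work first on the infinite lattice, with the standard orientation. Given $X$,
choose edge-signs $x$ whose product around a face is $-1$ if and only if the
face lies in $X$. For example, one may change the signs along a dual path from
each face of $X$ to infinity. Let $\La_x=-J_x^{-1}M$, and
\[
q_r(X)=\sum_i\bigl(\La^r(i,i)-\La_x^r(i,i)\bigr),\qquad r\ge1.
\]
The entry $\La^r(i,i)$ is a sum over closed walks of length $r$. On passing to
$\La_x$, the weight of a walk is multiplied by the product of the $x_g$ along
it. This product is $-1$ if and only if the sum of the winding numbers of the
walk about the points of $X$ is odd. Thus $q_r(X)$ is twice the total weight of
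such walks. In particular, it does not depend on the choice of $x$, and it is
translation-invariant.

A closed walk of length $r$ has diameter at most $r/2$, and winds only around
points of its convex hull. Hence only $O(|X|r^2)$ half-edges $i$ contribute to
$q_r(X)$. Each contributes at most $2\rho^r$ in absolute value, because
$\|\La\|=\|\La_x\|=\rho$. Also, a walk of length $r<d$ cannot wind around points
of both $X$ and $X'$. Therefore,
\[
q_r(X)=O(|X|r^2\rho^r),\qquad\text{and}\qquad
q_r(X\cup X')=q_r(X)+q_r(X')\quad\text{for }r<d.
\]
It follows that part (a) holds for the strictly positive function
\[
Q(X)=\exp\biggl(\sum_{r\ge1}\frac{q_r(X)}{2r}\biggr).
\]

Let $|X|$ be even. Join its faces in pairs by dual paths, and let $x_g=-1$ on
the edges crossed an odd number of times. This is an admissible choice of $x$,
and $\chi_X=x^\om$. By \eqref{eq:sectors},
\[
[\chi_X]_n=\frac{\sum_\theta\nu_\theta(x^\om W)}{\sum_\theta\nu_\theta(W)}.
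\]
By \eqref{eq:nupos}, Lemma \ref{lem:sign}, and \eqref{eq:series}, this is a
convex combination of the four ratios
\[
\frac{\nu_\theta(x^\om W)}{\nu_\theta(W)}
=\exp\biggl(\sum_{r\ge1}\frac{\tr(\La_\theta^r-\La_{\theta,x}^r)}{2r}\biggr).
\]
Here $\La_\theta$ is the matrix $\La$ associated with $K_\theta$, and
$\La_{\theta,x}$ is obtained on reversing in addition the long edges with
$x_g=-1$. Only walks that meet this fixed finite set of edges contribute to the
trace. The trace is therefore $O(r^2\rho^r)$ uniformly in $n$, and it equals
$q_r(X)$ once $n$ is large. Part (b) follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(c)}, and of {\rm(a)} for $\De<0$]
Since $\phi$ is odd, $\phi_v=\sum_X\beta_X\chi_X$, where the sum is over the odd
subsets of the three neighbours of $v$, and the $\beta_X$ are constants. By
\eqref{eq:second}, $\langle\si_e\si_f\rangle_n$ is a fixed linear combination of
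terms $[\chi_X]_n$ with $|X|$ even. It converges by Lemma \ref{lem:Q}(b), and
this completes the proof of Theorem \ref{thm:main}(a).

Let $Q_\bullet=Q(\{u\})>0$ and $Q_\circ=\sum_X\beta_XQ(X)$, noting that these do
not depend on $u$ or $v$. By \eqref{eq:second} and Lemma \ref{lem:Q},
\[
\langle\si_e\si_f\rangle
=\lambda_e\lambda_f(Q_\bullet+Q_\circ)^2+O(\rho^{|e-f|/2}).
\]
In the same way, $\lim_n[\chi_{u'}\phi_v]_n\to Q_\bullet Q_\circ$ as the
distance between $u'$ and $v$ tends to infinity. By the last claim of
Proposition \ref{prop:second}, we have $Q_\circ\ge0$. The numbers
$\xi_s=\lambda_s(Q_\bullet+Q_\circ)$ are therefore non-zero, and Theorem
\ref{thm:main}(c) holds with $\alpha=-\frac12\log\rho$.
\end{proof}

\end{document}
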